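\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}\newcommand{\K}{\mathbb K}\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}\newcommand{\cX}{\mathcal X}\newcommand{\cT}{\mathcal T}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\cromb}{cr}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\Hom}{Hom}

\title{Real Combinatorial Ranks of Pl\"ucker Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

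\begin{document}

\begin{abstract}
We determine the combinatorial rank and the real combinatorial rank of every positive arrangement formed by a Grassmannian and all of its Pl\"ucker divisors. For eight and nine points in the plane the real ranks are $1\,114\,800$ and $389\,986\,800$. Of the nine Grassmannians left undecided by Kuhrs and Lisitsyn, only $\Gr_{4,8}$ gives a positive arrangement, and its two ranks are $26\,573\,070$ and $26\,401\,710$. The main tool is a vanishing condition under which the real rank is, up to sign, the constant term of the virtual Poincar\'e polynomial of the real locus. The same condition shows that these configuration spaces are minimally pure and that their real components are acyclic modulo two.
\end{abstract}

\maketitle

\section{Introduction}

A positive geometry attaches to a semialgebraic set a differential form with logarithmic poles on its boundary \cite{ABL}. In the Hodge-theoretic version of Brown and Dupont \cite{BD}, these canonical forms lie in a vector space that depends only on a complex variety. The real combinatorial rank of Sturmfels and Telen \cite{ST} measures how much of that space the real regions reach. It has been studied for cubic surfaces, small configuration spaces and arrangements of rational curves \cite{ST,HPP,Yo}.

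We consider the Grassmannian $\Gr_{k,n}$ with the union $Z_{k,n}$ of all its Pl\"ucker divisors. Up to a torus factor, the complement is the space $\cX_{k,n}$ of $n$ points in linearly general position in $\PP^{k-1}$. This space underlies the generalized biadjoint amplitudes of \cite{CEGM}. Cachazo, Early and Zhang construct an integrand for each region of $\cX_{3,n}$, $n\le8$, and ask how many of the integrands are linearly independent \cite[\S7.2]{CEZ2}.

\subsection*{The two ranks and earlier results}

A smooth variety $U$ has a \emph{genus} $g$ and a \emph{combinatorial rank} $\cromb$, both defined by Hodge numbers. When $g=0$, the logarithmic top forms on $U$ form a space of dimension $\cromb$, and each oriented component of $U(\R)$ has a canonical form in it. The dimension of the span of these forms is the \emph{real combinatorial rank} $\cromb_\R$. The pair $(\Gr_{k,n},Z_{k,n})$ is a \emph{positive arrangement} exactly when its open part has genus zero. Our starting point is the following result of Kuhrs and Lisitsyn.

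\begin{known}[{\cite[Thms.~1.1--1.4]{KL}}]
For $n\ge6$, the pair $(\Gr_{3,n},Z_{3,n})$ is a positive arrangement if and only if $n\le9$. Its combinatorial ranks for $n=6,7,8,9$ are $126$, $7470$, $1\,116\,480$ and $392\,936\,880$. Moreover $\cromb_\R=7470$ for $n=7$, and $\cromb_\R\le1\,115\,640$ for $n=8$.
\end{known}

The real rank for six points is $126$ \cite{ST,HPP}. The value for seven points was obtained by a computer calculation. The value for eight points is left open in \cite{KL}, and the real rank for nine points is not treated there. Whether $(\Gr_{k,n},Z_{k,n})$ is a positive arrangement is decided there except when $4\le k,n-k\le6$ \cite[Rem.~5.7]{KL}.

\subsection*{Both ranks for all $k$ and $n$}

We complete this picture. By duality we may assume $k\le n/2$.

\begin{theorem}\label{main}
Let $2\le k\le n/2$. The pair $(\Gr_{k,n},Z_{k,n})$ is a positive arrangement if and only if $(k-2)(n-k-2)\le4$. In these cases its ranks, which equal those of $\cX_{k,n}$, are
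\[
\begin{array}{c|cccccc}
(k,n)&(2,n)&(3,6)&(3,7)&(3,8)&(3,9)&(4,8)\\ \hline
\cromb&(n-2)!&126&7470&1\,116\,480&392\,936\,880&\mathbf{26\,573\,070}\\
\cromb_\R&(n-2)!&126&7470&\mathbf{1\,114\,800}&\mathbf{389\,986\,800}&\mathbf{26\,401\,710}
\end{array}
\]
\end{theorem}

The four bold entries are the main contribution. For eight points in the plane the regions miss $1680$ dimensions, twice the lower bound of \cite{KL}. By \cite[Rem.~4.11]{KL}, the integrands of Cachazo, Early and Zhang for eight points therefore span a space of dimension $1\,114\,800$.

All entries come from one formula. Let $\beta_\R(U;t)$ be the virtual Poincar\'e polynomial of $U(\R)$ \cite{To,MP}, and let $\beta_\C(U;t)$ be the weight polynomial of $U(\C)$, normalized by $\beta_\C(\A^1;t)=t$.

\begin{theorem}\label{structure}
Let $2\le k\le n-2$ with $(k-2)(n-k-2)\le4$. Put $U=\cX_{k,n}$ and $d=\dim U$.
\begin{enumerate}
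\item Each $H^j(U(\C);\Q)$ is pure of type $(j,j)$. We have $g(U)=0$ and $\cromb(U)=(-1)^d\beta_\C(U;0)$.
\item The manifold $U(\R)$ has $(-1)^d\beta_\R(U;-1)$ components, each with the $\F_2$-homology of a point.
\item We have $\cromb_\R(U)=(-1)^d\beta_\R(U;0)$.
\end{enumerate}
\end{theorem}

The property in (1) is the minimal purity of Dimca and Lehrer \cite{DL}. Bergvall proved it for $\cX_{3,7}$ \cite{Be}, and it is listed as open for $\cX_{3,8}$ in \cite[Rem.~3.9]{KL}. For $k=3$ we obtain $\beta_\R$ from the point counts of \cite{Gl,ISS}, by replacing each number of roots in $\F_q$ with the number of real roots. So (2) explains why these counts give the number of regions at $q=-1$, as observed in \cite{CEZ1}.

We deduce Theorem~\ref{structure} from the vanishing of the real and complex weight spectral sequences in a range of degrees. For $k=3$ we prove this vanishing by removing points that lie on at most two lines, the step on which Glynn's counting algorithm \cite{Gl} is built. For $\cX_{4,8}$ we use an explicit decomposition, which also gives its class.

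\begin{theorem}\label{class48}
In the Grothendieck ring of varieties over $\Q$, put $q=[\A^1]$, $\alpha=[\Spec\Q(\sqrt{-3})]$ and $\gamma=[\Spec\Q(\sqrt5)]$. Then
\begin{align*}
[\cX_{4,8}]={}&q^9-62q^8+1710q^7-27479q^6+282705q^5-1923107q^4+8601596q^3\\
&-24218010q^2+38630460q-26361390+1680(4q-51)\alpha-20160\gamma .
\end{align*}
\end{theorem}

In particular $\cX_{4,8}$ has $100\,086\,840$ regions and complex Euler characteristic $-5\,211\,816$. The latter number was found numerically in \cite[\S6]{Lik}. That paper also studies configuration spaces through the map that forgets a point, as we do.

\subsection*{Organization}

Section~\ref{s2} collects the results we use, and Section~\ref{s3} proves the vanishing criterion. Sections~\ref{s4} and~\ref{s5} verify it in rank three and for $\cX_{4,8}$. Section~\ref{s6} shows that $\cX_{4,9}$ has positive genus and proves Theorems~\ref{main} and~\ref{structure}.

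\section{Background}\label{s2}

A variety is a reduced quasi-projective scheme over $\Q$. We write $[V]$ for its class in the Grothendieck ring, keep the notation $q,\alpha,\gamma$, and abbreviate $q_j=q-j$.

\subsection{Configuration spaces and canonical forms}

There are isomorphisms $\Gr_{k,n}\setminus Z_{k,n}\cong\cX_{k,n}\times\mathbb G_m^{n-1}$ and $\cX_{k,n}\cong\cX_{n-k,n}$; the second is Gale duality. The Grassmannian is smooth, and each Pl\"ucker divisor is a Schubert variety with a smooth real point. So the only condition of \cite[Def.~6.2]{ST} that can fail for $(\Gr_{k,n},Z_{k,n})$ is genus zero.

Let $U$ be smooth and geometrically irreducible of dimension $d$. Its genus and combinatorial rank are
\[
g(U)=\sum_{p>0}h^{p,0}\bigl(H^d_c(U(\C))\bigr),\qquad \cromb(U)=h^{0,0}\bigl(H^d_c(U(\C))\bigr).
\]
The genus of $(\Gr_{k,n},Z_{k,n})$ equals $g(\cX_{k,n})$, and $g(\cX_{k,n+1})\ge g(\cX_{k,n})$ \cite[Props.~2.3, 5.5]{KL}.

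Choose a smooth projective compactification $X$ of $U$ over $\Q$ with simple normal crossing boundary $Y$. Let $Y^{(i)}$ be the disjoint union of the $i$-fold intersections of components of $Y$, with $Y^{(0)}=X$. The points of $Y^{(d)}(\C)$ are the \emph{corners}. A \emph{region} $\sigma$ is the closure of an orientable component of $U(\R)$, with a chosen orientation. Taking boundaries successively along the $d$ components through a corner $c$ gives an integer $\partial_c\sigma$, which is zero unless $c$ is real.

If $g(U)=0$, a logarithmic top form is determined by its iterated residues at the corners, and those of the canonical form of $\sigma$ are the $\partial_c\sigma$ \cite[Prop.~2.17, Cor.~2.18]{BD}. Therefore
\begin{equation}\label{matrix}
\cromb_\R(U)=\rank_\Q\,(\partial_c\sigma)_{\sigma,\;c\in Y^{(d)}(\R)} .
\end{equation}

\subsection{Real and complex weights}

Gillet and Soul\'e attach to each variety $V$ a bounded complex of Chow motives, its weight complex \cite[Thm.~2]{GS}. The groups $H^j(X(\C);\Q)$ and $H^j(X(\R);\F_2)$ of smooth projective varieties define additive functors on Chow motives. For the second this uses the cycle class of Borel and Haefliger \cite{BH}. Applying these functors to the weight complex and taking the $i$-th cohomology gives groups $E^{i,j}_\C(V)$ and $E^{i,j}_\R(V)$. The real groups are studied in \cite{To,MP}. For $\K\in\{\R,\C\}$, \cite[Thm.~2, Prop.~3]{GS} gives the following properties.
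\begin{itemize}
\item[(W1)] The sum of all $E^{i,j}_\K(V)$ is finite-dimensional, and $E^{i,j}_\K(V)=0$ unless $i,j\ge0$.
\item[(W2)] For $Z\subseteq V$ closed there is a long exact sequence
\[
\cdots\to E^{i-1,j}_\K(Z)\to E^{i,j}_\K(V\setminus Z)\to E^{i,j}_\K(V)\to E^{i,j}_\K(Z)\to\cdots.
\]
\item[(W3)] $E^{i,j}_\C(V\times\A^1)\cong E^{i,j-2}_\C(V)$ and $E^{i,j}_\R(V\times\A^1)\cong E^{i,j-1}_\R(V)$.
\item[(W4)] For $U=X\setminus Y$ as above, $E^{i,j}_\K(U)$ is the $i$-th cohomology of the complex $H^j(Y^{(\bullet)}(\K))$. In particular $E^{i,j}_\C(U)=\operatorname{gr}^W_jH^{i+j}_c(U(\C);\Q)$.
\end{itemize}
The polynomials of the introduction are
\[
\beta_\C(V;t)=\sum_{i,j}(-1)^i\dim E^{i,j}_\C(V)\,t^{j/2},\qquad
\beta_\R(V;t)=\sum_{i,j}(-1)^i\dim E^{i,j}_\R(V)\,t^{j}.
\]
By (W2) they are additive functions of $[V]$. Let $\cT$ be the additive group generated by the classes $q^r[\Spec L]$, where $L$ is a number field. On $\cT$ they are given by
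\begin{equation}\label{beta}
\beta_\K\bigl(q^r[\Spec L];t\bigr)=t^r\cdot\#\Hom(L,\K).
\end{equation}

\section{The real combinatorial rank via weights}\label{s3}

In this section we introduce a number that records where the groups $E^{i,j}_\K$ begin. We show how to bound it by inclusion and exclusion. We then prove that the conclusions of Theorem~\ref{structure} hold whenever it reaches the dimension.

\subsection{Depth}

\begin{definition}
The \emph{depth} $\delta(V)$ is the least of the numbers $i+j/2$ with $E^{i,j}_\C(V)\ne0$ and $i+j$ with $E^{i,j}_\R(V)\ne0$. We put $\delta(\varnothing)=\infty$. We call $V$ \emph{deep} if $\delta(V)\ge\dim V$.
\end{definition}

\begin{lemma}\label{rules}
\begin{enumerate}
\item We have $\delta(V)\ge0$ and $\delta(V\times\A^1)=\delta(V)+1$.
\item If $Z\subseteq V$ is closed, then $\delta(V)\ge\min(\delta(Z),\delta(V\setminus Z))$.
\item Let $Z_1,\dots,Z_m\subseteq V$ be closed, and put $Z_A=\bigcap_{i\in A}Z_i$ and $Z_\varnothing=V$. If $\delta(Z_A)\ge e-|A|$ for all $A\subseteq[m]$, then $\delta(V\setminus\bigcup_iZ_i)\ge e$.
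\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (W1) and (W3). Part (2) and the case $m=1$ of (3) follow from (W2). For $m>1$ put $V'=V\setminus\bigcup_{i<m}Z_i$. Induction gives $\delta(V')\ge e$ and $\delta(Z_m\cap V')\ge e-1$, and the case $m=1$ applies.
\end{proof}

No smoothness or transversality is required in (3), and sets with $|A|\ge e$ impose no condition. We use the following consequences without further comment. Complements of affine hyperplane arrangements are deep. An open subset of a variety of depth at least one has depth at least one. In particular, open subsets of the affine line over a number field are deep.

For regular functions $f_1,\dots,f_m$ on $V$ we write
\[
V\langle f_1,\dots,f_m\rangle=\{(v,x)\in V\times\A^1:\ x\ne f_i(v)\text{ for all }i\}.
\]
Suppose $V$ is deep. By Lemma~\ref{rules}(3), this variety is deep in each of three cases: no two of the $f_i$ agree anywhere; $V$ is a curve; or $V$ is a surface and all loci $\{f_i=f_j\}$ have depth at least one. If no three of the $f_i$ agree at a point, its class is $q_m[V]+\sum_{i<j}[\{f_i=f_j\}]$.

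Next we treat families of arrangements. Let $V$ be affine, and let $\varphi_i$, $i\in I$, be finitely many linear forms in $r+1$ variables whose coefficients are regular on $V$. For $A\subseteq I$ let $P_A\subseteq V\times\PP^r$ be the common zero set of the $\varphi_i$ with $i\in A$.

\begin{lemma}\label{family}
Suppose that $\delta(V)\ge e$ and that the following hold.
\begin{itemize}
\item[(a)] Any at most $r-1$ of the forms are independent at every point of $V$. For any $r$ of them, the open set where they are independent is affine and has depth at least $e$.
\item[(b)] We have $\delta(P_A)\ge e+r-|A|$ whenever $|A|\ge r$.
\end{itemize}
If $A_0,J\subseteq I$ are disjoint and $J\neq\varnothing$, then $P_{A_0}\setminus\bigcup_{j\in J}P_j$ has depth at least $e+r-|A_0|$.
\end{lemma}

\begin{proof}
Fix $j\in J$. By Lemma~\ref{rules}(3) it suffices to show that $\delta(P_A\setminus P_j)\ge e+r-|A|$ whenever $j\notin A$. For $|A|\ge r$ this follows from (b) for $A$ and $A\cup j$.

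Let $|A|<r$, and let $V'$ be the set where the forms in $A\cup j$ are independent. It is affine of depth at least $e$. The variety $P_A\setminus P_j$ lies over $V'$, and it is the fiber over $(0,\dots,0,1)$ of the surjection $\mathcal O_{V'}^{r+1}\to\mathcal O_{V'}^{|A|+1}$ given by these forms. The surjection splits, so $(P_A\setminus P_j)\times\A^{|A|+1}\cong V'\times\A^{r+1}$. Now apply Lemma~\ref{rules}(1).
\end{proof}

\subsection{The criterion}

As in the proof of \cite[Thm.~1.2]{KL}, we bound the rank in \eqref{matrix} from below by reducing modulo two. Here the rank modulo two comes from a spectral sequence.

\begin{theorem}\label{criterion}
Let $U$ be smooth, geometrically irreducible and deep, of dimension $d$. Then statements (1)--(3) of Theorem~\ref{structure} hold for $U$.
\end{theorem}

\begin{proof}
(1) By (W4), the weights of $H^m_c(U(\C))$ are at most $2(m-d)$. By Poincar\'e duality the weights of $H^j(U(\C))$ are at least $2j$, and this forces type $(j,j)$. Also $H^d_c$ has weight zero, so $g(U)=0$. For both fields $\K$, the group $E^{i,0}_\K(U)$ vanishes for $i<d$ by hypothesis, and for $i>d$ by (W4). Hence
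\begin{equation}\label{row}
\dim E^{d,0}_\K(U)=(-1)^d\beta_\K(U;0).
\end{equation}
For $\K=\C$ the left side is $\cromb(U)$.

(2) For $\Lambda=\Q$ or $\F_2$ consider the Mayer--Vietoris spectral sequence
\[
E^1_{i,j}=H_j(Y^{(i)}(\R);\Lambda)\ \Longrightarrow\ H_{i+j}(X(\R),Y(\R);\Lambda).
\]
For $\Lambda=\F_2$ its second page is dual to $E^{i,j}_\R(U)$, so it vanishes in total degree less than $d$. By Poincar\'e duality, $H^m(U(\R);\F_2)=0$ for $m>0$. Thus every component is acyclic modulo two. The number of components is then the Euler characteristic of $U(\R)$, which is $(-1)^d\beta_\R(U;-1)$.

(3) By (2) the first Stiefel--Whitney class of $U(\R)$ vanishes. So every component is orientable, and the regions form a basis of $H_d(X(\R),Y(\R);\Lambda)$ for both choices of $\Lambda$. The edge map
\[
H_d(X(\R),Y(\R);\Lambda)\longrightarrow K_\Lambda:=E^2_{d,0}=\ker\bigl(H_0(Y^{(d)}(\R);\Lambda)\to H_0(Y^{(d-1)}(\R);\Lambda)\bigr)
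\]
extends a relative cycle to a cycle of the total complex by taking successive boundaries, and keeps the last term. Up to the signs of the columns, its matrix is therefore the matrix $\Delta$ in \eqref{matrix}.

For $\Lambda=\F_2$ all differentials leaving the position $(d,0)$ from the second page on vanish, because they end in total degree $d-1$. So the edge map is onto $K_{\F_2}$. The spaces $K_\Q$ and $K_{\F_2}$ are kernels of the same integer matrix, and hence
\[
\dim K_{\F_2}=\rank_{\F_2}\Delta\le\rank_\Q\Delta\le\dim K_\Q\le\dim K_{\F_2}.
\]
The claim follows from \eqref{matrix} and \eqref{row}.
\end{proof}

If $U$ is deep, then so is $U\times\mathbb G_m=U\langle0\rangle$, and both polynomials $\beta_\K$ are multiplied by $t-1$. So when $\cX_{k,n}$ is deep, it has the same two ranks as $(\Gr_{k,n},Z_{k,n})$.

\section{At most nine points in the plane}\label{s4}

We show that $\cX_{3,n}$ is deep for $n\le9$, by induction over realization spaces of matroids. For nine points the induction only closes up if one collinearity may be left undecided. We then read off the real ranks from known point counts.

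\subsection{Realization spaces with a free triple}

Let $M$ be a simple matroid of rank three on $n\le9$ points that contains a \emph{frame}, meaning four points with no three collinear. Its lines include the two-point lines. A line is \emph{long} if it has at least three points, and the \emph{degree} of a point is the number of long lines through it. Put
\[
e(M)=2n-8-\sum_{\ell\text{ line}}(|\ell|-2).
\]
A \emph{free triple} of $M$ is a triple $T$, no two points of which lie on a long line, that contains a point of degree three. This forces $n=9$. The six points outside $T$ then lie in pairs on three concurrent lines, so they contain a frame.

Let $T$ be empty or a free triple. We write $R_{M,T}$ for the variety of configurations of $n$ distinct points in $\PP^2$, modulo $\mathrm{PGL}_3$, in which a triple other than $T$ is collinear exactly when it is collinear in $M$. Thus $R_M=R_{M,\varnothing}$ is the usual realization space, which is affine. For $T\ne\varnothing$ we have
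\begin{equation}\label{free}
R_{M,T}=R_M\sqcup R_{M+T},
\end{equation}
where $M+T$ has $T$ as an additional line and $R_M$ is open.

\begin{example}\label{hexagon}
Let $H\subset\cX_{3,6}$ be the locus where the lines $12,34,56$ are concurrent and the lines $23,45,61$ are concurrent. Send the two centers to infinity. The six points become the points $(x_i,y_j)$, $i\ne j$, of a grid with $x=(0,1,a)$ and $y=(0,1,b)$. Only the two alternating triples of the hexagon can become collinear, which happens for $b=1-1/a$ and for $b=1/(1-a)$. Hence
\[
H=(\A^1\setminus\{0,1\})\langle 0,\,1,\,1-1/a,\,1/(1-a)\rangle .
\]
The last two functions agree when $a^2-a+1=0$. So $H$ is a deep surface with $[H]=q_2q_4+\alpha$.
\end{example}

\begin{proposition}\label{rank3}
We have $\delta(R_{M,T})\ge e(M)$ and $[R_{M,T}]\in\cT$. In particular, for $4\le n\le9$ the space $\cX_{3,n}$ is deep and its class lies in $\cT$.
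\end{proposition}

\begin{proof}
We use induction on $n$, and for fixed $n$ on $e(M)$, which takes finitely many values. For $n=4$ the space is a point. Let $n\ge5$.

\emph{Case 1: there is a point $f$ of degree at most two, with $f\in T$ if $T\ne\varnothing$.}
We may assume that $N=M\setminus f$ contains a frame. This is automatic if $T\ne\varnothing$. If $T=\varnothing$ and $N$ has no frame, then all but one of the points of $N$ lie on a line. Every point of that line has degree at most two in $M$, and we replace $f$ by one of them that lies outside a frame of $M$.

We apply Lemma~\ref{family} with $V=R_N$, $e=e(N)$, $r=2$ and the forms defining the lines of $N$. Condition (a) holds by induction, since distinct lines of $N$ are distinct in every realization. If $|A|=2$, or if two lines of $A$ share a point of $N$, then $P_A$ is empty or isomorphic to $R_N$.

Suppose instead that $A$ consists of at least three pairwise disjoint lines. Let $M'$ be obtained from $N$ by adding $f$ to exactly these lines. A common point $x$ of the lines in $A$ is not a point of $N$. So any further line of $N$ through $x$ is disjoint from all lines of $A$. As $N$ has at most eight points, such a line $\ell$ can exist only if $A$ consists of three two-point lines and $\ell$ consists of the two remaining points. In that situation $T'=\ell\cup f$ is a free triple of $M'$. Otherwise put $T'=\varnothing$. Then
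\[
P_A=R_{M',T'},\qquad e(M')=e(N)+2-|A|<e(N)\le e(M),
\]
and induction gives condition (b).

Let $A_0$ be the set of lines $\ell$ of $N$ for which $\ell\cup f$ is a line of $M$. Let $J$ consist of all other lines of $N$, except for $T\setminus f$. The lines outside $J$ are pairwise disjoint, so every point of $N$ lies on a line in $J$. It follows that $R_{M,T}=P_{A_0}\setminus\bigcup_{j\in J}P_j$. Its depth is at least $e(N)+2-|A_0|=e(M)$. Its class is an alternating sum of classes $[P_A]$, all of which lie in $\cT$.

\smallskip
If Case 1 does not apply, every point has degree at least three. For $T\ne\varnothing$ this holds because the long lines through each point of $T$ pair up the other six points. Hence
\[
\sum_\ell(|\ell|-2)\ \ge\ \frac13\sum_{\ell\text{ long}}|\ell|\ \ge\ n,
\]
and $e(M)\le n-8$. So $e(M)\le0$ unless $M$ is a \emph{$9_3$ configuration}: it has nine points, all of degree three, and all its long lines have three points. In that case $e(M)=1$. By \eqref{free} and induction, $[R_{M,T}]\in\cT$ if and only if $[R_M]\in\cT$.

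\emph{Case 2: all degrees are at least three, and $M$ is not a $9_3$ configuration.}
The depth bound is trivial. A point on five or more lines must lie on exactly three long lines, each with three points, and it forces $n=9$. So some point $O$ lies on at most four lines.

Put $O=(0,0,1)$ and write the other points as $(\xi_i,h_i)$ with $\xi_i\in\{(1,0),(0,1),(1,1),(1,\lambda)\}$. The last value is omitted if there are only three lines. The remaining projective transformations are used up by setting $h_i=0,1$ at two points of one long line through $O$, and $h_i=0$ at one point of another. All minors are affine-linear in the $h_i$, with coefficients in $\Q[\lambda]$.

By inclusion and exclusion, $[R_M]$ is thus an integer combination of classes of solution sets of linear systems over a point or over $\A^1\setminus\{0,1\}$. Such a solution set is empty or a product with an affine space over a dense open subset of the base, and likewise over each remaining closed point. So its class lies in $\cT$.

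\emph{Case 3: $M$ is a $9_3$ configuration.}
There are three of these \cite[\S17]{HC}. Two have a free triple, and the third is cyclic.

If $M$ has a free triple, it suffices to treat $T\ne\varnothing$, because $R_M$ is open in $R_{M,T}$. The long lines through two points of $T$ form a hexagon on the other six points, so these eight points are parametrized by $H$. The long lines through the third point are either the three long diagonals of the hexagon, or one long and two short diagonals. As in Case 1, $R_{M,T}$ is the locus in $H$ where they are concurrent. Up to symmetry their equations are, respectively,
\begin{align*}
&x+y=1,&&bx+ay=ab,&&(b-1)x+(a-1)y=ab-1;\\
&x+y=1,&&(b-1)x+ay=ab,&&bx+(a-1)y=ab.
\end{align*}
The first three lines are always concurrent, so $R_{M,T}=H$. The last three are concurrent exactly when $b(1-2a)=1-a$, so $R_{M,T}$ is open in $\A^1$.

The cyclic configuration has the lines $\{i,i+1,i+3\}$ modulo $9$. Take $0,1,2$ as the coordinate points, and write the points $3,\dots,8$ as
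\[
(1,1,0),\quad(0,1,1),\quad(1,1,x),\quad(1,1+y,y),\quad(1,z,c),\quad(1,0,c).
\]
The remaining lines $457,568,670$ give $x=yz$, $c=z(1+y)-1$ and $z(y^2+y+1)=y+1$. So $R_M$ is open in the line with coordinate $y$. In all three cases the depth is at least one and the class lies in $\cT$.
\end{proof}

\subsection{From finite fields to the real numbers}

For a prime $p>5$ let $\nu_m$ be the number of square roots of $m$ in $\F_p$. By \cite{Gl,ISS}, in the form displayed in \cite[\S3.2]{KL}, there are polynomials $f_6,\dots,f_9$ with $\#\cX_{3,n}(\F_p)=f_n(p)$ for $n=6,7$ and
\begin{align*}
\#\cX_{3,8}(\F_p)&=f_8(p)+840\,\nu_{-3},\\
\#\cX_{3,9}(\F_p)&=f_9(p)+840(9p^2-243p+1684)\,\nu_{-3}+30240\,(9\nu_5+2\nu_{-1}).
\end{align*}
Their constant terms are $126$, $7470$, $1\,114\,800$ and $389\,442\,480$.

\begin{proposition}\label{values3}
For $6\le n\le9$, both ranks of $\cX_{3,n}$ are as stated in Theorem~\ref{main}.
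\end{proposition}

\begin{proof}
Write $[\cX_{3,n}]=\sum_ic_i\,q^{r_i}[\Spec L_i]$. This identity specializes to point counts over $\F_p$ for all but finitely many $p$. Choose a finite Galois extension of $\Q$ in $\C$ containing all $L_i$ and $\sqrt{-3},\sqrt5,\sqrt{-1}$. By Chebotarev's theorem, infinitely many primes have Frobenius conjugate to complex conjugation. For large such $p$, \eqref{beta} gives $\#\cX_{3,n}(\F_p)=\beta_\R(\cX_{3,n};p)$, and $(\nu_{-3},\nu_5,\nu_{-1})=(0,2,0)$.

Hence $\beta_\R$ is the count with these values inserted. In the same way, completely split primes show that $\beta_\C$ is the count with all $\nu_m=2$. Now apply Theorem~\ref{criterion}, noting that $d=2n-8$ is even. For example, $\cromb_\R(\cX_{3,9})=389\,442\,480+30240\cdot18=389\,986\,800$.
\end{proof}

\section{Eight points in space}\label{s5}

In this section we prove Theorem~\ref{class48} and show that $\cX_{4,8}$ is deep. Forgetting the eighth point reduces both statements to six subvarieties of $\cX_{4,7}$. We describe each of them in coordinates, mostly through the Gale dual configuration in the plane.

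\subsection{Concurrent planes}

Let $m\in\{6,7\}$ and $B=\cX_{4,m}$, with points $z_1,\dots,z_m\in\PP^3$. Each triple in $[m]$ spans a plane. For a set $A$ of triples, let $P_A\subseteq B\times\PP^3$ be the intersection of these planes. Then
\begin{equation}\label{IE}
[\cX_{4,m+1}]=\sum_A(-1)^{|A|}[P_A].
\end{equation}
A \emph{pencil} is a set of at least two triples containing a fixed pair, its \emph{axis}. A \emph{star} is a relabeling of $\{123,145,167\}$. There are $105$ stars on $[7]$ and none on $[6]$. Let $D\subset\cX_{4,7}$ be the locus where the planes of a fixed star contain a common line.

\begin{lemma}\label{types}
The following table lists all $A$ with $P_A\ne\varnothing$, up to relabeling. The last two columns give the sum of $(-1)^{|A|}$ over all sets of the given type.
\[
\begin{array}{l|c|r|r}
A&P_A&m=7&m=6\\ \hline
\varnothing&B\times\PP^3&1&1\\
\text{one triple}&\PP^2\text{-bundle}&-35&-20\\
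\text{two triples, or a pencil}&\PP^1\text{-bundle}&469&145\\
\text{any other set with a common element}&B&-385&-126\\
\text{a pencil with axis $12$, and }345&B&-840&-180\\
\text{a pencil with axis $12$, and }345,367&D&1260&0\\
123,456,147&B&-630&0\\
123,456,147,257&G_4&1260&0\\
123,456,147,257,367&G_5&-420&0\\
123,145,246&B&-840&-120\\
123,145,246,167&D&840&0\\
123,145,246,356&F_4&210&30\\
\text{five lines of a Fano plane}&F_5&-630&0\\
\text{six lines of a Fano plane}&F_6&210&0
\end{array}
\]
There is one exception in the fourth row: for a star, $P_A$ contains a closed copy of $B$ with complement $D\times\A^1$. The table defines $F_i$ and $G_i$, and each projects isomorphically onto a closed subvariety of $B$.
\end{lemma}

\begin{proof}
We treat $m=7$ and give the counts for $m=6$ in brackets. The pencils with a given axis have signed count $4$ [$3$]. There are $385$ [$100$] pairs of triples that are not pencils. This gives the third row.

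Suppose that $|A|\ge3$ and all triples contain $i$. Projection from $z_i$ gives six points in general position in the plane. Three or more lines spanned by them can be concurrent only if their pairs share an element or are pairwise disjoint. So the planes meet only in $z_i$, unless $A$ is a pencil or a star. For the star $\{123,145,167\}$, the common line over $D$ is spanned by $z_1$ and a point of the line $23$. This gives the exception. The signed count of all sets of triples through $i$ is zero, and those in the first three rows contribute $1-15+45+6\cdot4=55$ [$1-10+15+5\cdot3=21$]. This gives the fourth row.

From now on $A$ has no common element, so a common point $z$ of its planes is none of the $z_i$. If $z$ lies on the line $ij$, then each triple of $A$ contains both or neither of $i,j$. Two triples containing neither share just one element, since disjoint pairs span skew lines. So there are at most two of them.

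If two triples of $A$ share the pair $12$, this leaves rows five and six. Their counts are $-210\cdot4$ [$-60\cdot3$] and $315\cdot4$. In row six, the line $12$ meets the line $345\cap367$ exactly when the latter lies in the plane $312$. This is the condition $D$.

Finally let $|A|\ge3$, and let any two triples share at most one element. If $A$ contains $123$ and $456$, its other triples are $ij7$, where the pairs $ij$ form a matching between these two sets. There are $70\cdot9$, $70\cdot18$ and $70\cdot6$ such sets of sizes $3$, $4$ and $5$. If no two triples are disjoint, we may assume that $A$ contains $123,145,246$. The only possible further triples are then $356,167,257,347$. So $A$ lies in exactly one of the $30$ Fano planes on $[7]$. Each Fano plane contains $28,28,7,21,7$ sets of the last five types.

The planes $123,147,456$ never share a line, since such a line would contain $z_1$. The same holds for $123,145,246$. So in all these cases $P_A$ embeds in $B$. The planes $123,145,167,246$ have a common point exactly when the first three share a line.

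In these last cases $z$ lies on no line $ij$ once $|A|\ge4$, because at most one triple contains both $i,j$ and at most two contain neither. So projection from $z$ gives seven distinct points, no four collinear. As the Fano plane is not realizable in characteristic zero, a full Fano plane has $P_A=\varnothing$.
\end{proof}

From now on $F_i$ and $G_i$ refer to $m=7$. Let $Q_1,\dots,Q_7\in\PP^2$ be the Gale dual of $z_1,\dots,z_7$. A pair $ij$ now denotes the line $Q_iQ_j$.

\begin{lemma}\label{gale}
\begin{enumerate}
\item The planes $712,734,756$ share a line if and only if the lines $12,34,56$ are concurrent.
\item Put $O_1=23\cap56$, $O_2=13\cap46$ and $O_3=12\cap45$. Then $G_4$ is the locus where $O_1,O_2,Q_7$ are collinear, and $G_5$ is the locus where $O_1,O_2,O_3,Q_7$ are collinear.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose vectors representing the points. Linear forms on $\C^4$ correspond to linear relations among the $Q_i$. The plane $J$ corresponds to the relation $c_J$ with support $[7]\setminus J$.

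(1) The relation with support $1234$ equates a vector on the line $12$ with a vector on the line $34$, and similarly for the other two. In a dependence among the three relations, the parts supported on each pair cancel. This says exactly that one vector lies on all three lines.

(2) Scale $c_{123}$ and $c_{456}$ to have seventh entry $-1$. The map $c\mapsto c_1Q_1+c_2Q_2+c_3Q_3$ identifies the relations with seventh entry zero with $\C^3$. It sends $c_{456}-c_{123}$ to $Q_7$, and $c_{147},c_{257},c_{367}$ to $O_1,O_2,O_3$. So the relations in question span at most three dimensions exactly when these points are collinear.
\end{proof}

\subsection{The six loci}

We will use two deep surfaces,
\[
S=\{(t,u):\ 0,1,t,u\text{ distinct}\},\qquad S'=S\setminus\{tu=1\},
\]
with $[S]=q_2q_3$ and $[S']=q_3^2$, and the following curves in $S$.
\[
\begin{array}{c|l|c}
&\text{equation}&\text{class}\\ \hline
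\Gamma_1&u=2-1/t&q_3\\
\Gamma_2&u=t-1+1/t&q_2-\alpha\\
\Gamma_3&u=1-1/t&q_2-\alpha\\
\Gamma_4&u=t-1&q_3\\
\Gamma_5&(u-1)^2=u(u-t)(1-t)&q_3-\gamma\\
\Gamma_6&(u-t)^2=u(u-1)(1-t)&q_2-\alpha
\end{array}
\]
Each curve is isomorphic to an open subset of $\A^1$. For the first four the coordinate is $t$. On $\Gamma_5$ it is $\lambda=(tu-1)/(t-1)$, with $(t,u)=(\lambda-1/\lambda,\ \lambda^2/(\lambda+1))$; the values $0,\pm1$ and the roots of $\lambda^2-\lambda-1$ are excluded. On $\Gamma_6$ it is $\lambda=t(u-1)/(t-1)$, with $(t,u)=(\lambda-\lambda^2,\ \lambda^2/(\lambda-1))$; the values $0,1$ and the roots of $\lambda^2-\lambda+1$ are excluded. The curves $\Gamma_1,\Gamma_2,\Gamma_5$ lie in $S'$, and $[\Gamma_4\cap S']=q_3-\gamma$.

\begin{proposition}\label{six}
The varieties $D,F_4,F_5,F_6,G_5,G_4$ are deep, with $\dim D=5$ and $\dim F_i=\dim G_i=9-i$. Their classes are
\begin{align*}
[D]&=q^5-24q^4+227q^3-1052q^2+2376q-2080-8\alpha,\\
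[F_4]&=q^5-25q^4+249q^3-1225q^2+2950q-2750-16\alpha,\\
[F_5]&=q^4-20q^3+148q^2-480q+567+4\alpha+8\gamma,\\
[F_6]&=q^3-16q^2+83q-140,\\
[G_5]&=q^4-21q^3+163q^2-549q+658-2(q-9)\alpha+12\gamma,\\
[G_4]&=q^5-26q^4+267q^3-1343q^2+3281q-3072+4(q-11)\alpha-8\gamma.
\end{align*}
\end{proposition}

\begin{proof}
We use twice that, given a perfect matching of $[6]$, six other matchings share a pair with it and eight share none. Its stabilizer is transitive on both sets.

\emph{The locus $D$.}
Let $C\subset\cX_{3,6}$ be the locus where $14,25,36$ are concurrent. Its points are uniquely of the form $Q_i=e_i$, $Q_{i+3}=e_i+a$ for $i\le3$, with $a\in\A^3$. Put $s=1+a_1+a_2+a_3$. General position means that
\begin{equation}\label{C}
s\ne0,\qquad a_i\notin\{0,-1,s\}\quad(i=1,2,3).
\end{equation}
So $C$ is the complement of ten planes, and it is deep. The fiber over $s$ has class $q^2-9q+21$, except that it is one less for $s=1,-2,-\frac12$ and is $q_3^2$ for $s=-1$. Hence $[C]=q_3^2q_4$.

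Now impose concurrency for a second matching. If it shares no pair with the first, we get the surface $H$ of Example~\ref{hexagon}. If it shares a pair, then these two points move on the line through two diagonal points of the other four, and they avoid four points of that line. This is a deep surface of class $q_3q_4$.

By Lemma~\ref{gale}(1), $D$ is the complement of the $15$ lines in $C\times\PP^2$. Lemma~\ref{family} shows that it is deep. Since $[\PP^2]-15[\PP^1]+45+6\cdot4=q^2-14q+55$, inclusion and exclusion gives
\[
[D]=(q^2-14q+55)[C]-[C]-6q_3q_4-8[H].
\]

\emph{The locus $F_4$.}
Put $z_1,\dots,z_6$ on a twisted cubic, with parameters $t_1=0$, $t_2,\dots,t_5$ and $t_6=\infty$. The planes $123,145,246,356$ correspond to the polynomials
\[
x(x-t_2)(x-t_3),\quad x(x-t_4)(x-t_5),\quad(x-t_2)(x-t_4),\quad(x-t_3)(x-t_5).
\]
Their determinant is $\pm(t_2-t_5)(t_3-t_4)(t_2t_5-t_3t_4)$. So the planes are concurrent exactly when an involution of $\PP^1$ induces the matching $16|25|34$. Setting $(t_2,t_3,t_4,t_5)=(1,t,u,tu)$ identifies this locus with $S'$. By \eqref{IE} and the column $m=6$ of Lemma~\ref{types},
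\begin{equation}\label{X47}
[\cX_{4,7}]=(q^3-19q^2+126q-300)\,q_2q_3q_4+30q_3^2.
\end{equation}

The locus $F_4$ is the part of $\cX_{4,7}$ over $S'$. Each matching belongs to two of the $30$ quadruples of planes. On $S'$ the matching $16|23|45$ gives the curve $u=-1$, of class $q_3$, and the matching $12|35|46$ gives $\Gamma_2$. So Lemma~\ref{family}, with $V=S'$ and $r=3$, shows that $F_4$ is deep, and
\[
[F_4]=(q^3-19q^2+126q-300)[S']+2\bigl([S']+6q_3+8[\Gamma_2]\bigr).
\]

\emph{The locus $F_5$.}
Label the five triples $567,512,534,613,624$. They form two stars. They have a common point exactly when both stars have a common line, because these two lines lie in the plane $567$. By Lemma~\ref{gale}(1), this says that $12,34,67$ are concurrent and that $13,24,57$ are concurrent. We may therefore take
\[
Q_1,\dots,Q_7=(0,0),\ (1,0),\ (0,1),\ (1,1),\ (x,y'),\ (x',y),\ (x,y).
\]
Let $\Sigma$ be the complement of the six lines spanned by the square. It has class $q_3^2$. General position requires
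\[
(x,y)\in\Sigma,\qquad x'\notin\{0,1,x,y,1-y\},\qquad y'\notin\{0,1,y,x,1-x\}.
\]
These conditions define the complement of a hyperplane arrangement. Separating the cases $x=\frac12$ and $y=\frac12$ gives its class $q_3q_5^3+2q_3q_4q_5$.

It remains to remove four disjoint isomorphic hypersurfaces, on which the line $56$ contains a vertex of the square. For the vertex $Q_1$ the equation is $x'y'=xy$. With coordinate $x'$, this hypersurface is
\[
\Sigma\langle0,\,1,\,x,\,y,\,1-y,\,xy,\,xy/(1-x)\rangle .
\]
No three of these functions agree. Two of them agree along
\[
x=\tfrac12,\qquad y=\tfrac12,\qquad xy=1,\qquad xy=1-x,\qquad xy=1-y.
\]
These curves are open subsets of $\A^1$ of classes $q_3$, $q_3$, $q_3-\alpha$, $q_3-\gamma$, $q_3-\gamma$. So the hypersurfaces and $F_5$ are deep, and
\[
[F_5]=q_3q_5^3+2q_3q_4q_5-4\bigl(q_3^2q_7+5q_3-\alpha-2\gamma\bigr).
\]

\emph{The locus $F_6$.}
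Projection from the common point gives a frame with its three diagonal points. Represent them by vectors $v_1,\dots,v_4$ with sum zero and by $v_1+v_j$ for $j=2,3,4$. A point of $F_6$ is given by a fourth coordinate for each vector, up to scaling and adding a linear function. Normalize this coordinate to be $0$ at the diagonal points, and call it $h_i$ at $v_i$. General position means that no circuit of the plane configuration remains dependent, that is,
\[
h_i\ne0,\qquad h_i\ne\pm h_j\quad(i\ne j),\qquad h_1+h_2+h_3+h_4\ne0.
\]
So $F_6$ is the complement of $17$ planes in $\PP^3$, and it is deep.

The first $16$ planes form the reflection arrangement $B_4$, whose complement has class $q_3q_5q_7$. On the last plane use the coordinates $y_j=h_1+h_j$. There we see the arrangement $B_3$, whose complement has class $q_3q_5$, and the four lines $y_2\pm y_3\pm y_4=0$. These meet that complement in disjoint curves of class $q_5$. Hence $[F_6]=q_3q_5q_7-q_5q_7=q_4q_5q_7$.

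\emph{The locus $G_5$.}
By Lemma~\ref{gale}(2) and the theorem of Desargues, the first six points lie in $C$ and $Q_7$ lies on the axis of perspectivity. In the coordinates \eqref{C} the axis consists of the vectors with coordinate sum zero. It contains none of the six points. The $15$ lines meet it in the three points $O_i$, for example $O_3=e_1-e_2$, and in the nine points
\[
w_{ij}=e_j+a-se_i\in Q_iQ_{j+3}.
\]
So $G_5$ is the complement of twelve sections in $C\times\PP^1$. Sections can agree only if the pairs that span their lines are disjoint. Up to permuting the indices, this leaves the following coincidences.
\[
\begin{array}{l|c|l|c}
\text{sections}&\text{number}&\text{locus in }C&\text{class}\\ \hline
O_3,w_{33}&3&a_1+a_2=0&q_3q_4\\
w_{11},w_{22}&3&s=1&q_4q_5\\
w_{12},w_{21}&3&s=-1&q_3^2\\
w_{11},w_{23}&6&a_2=-sa_3&q_3q_5+2\gamma\\
w_{12},w_{23}&6&a_1=s(a_3+1)&q_2q_5+2\alpha\\ \hline
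w_{11},w_{22},w_{33}&1&s=1&q_4q_5\\
w_{11},w_{23},w_{32}&3&s=-1,\ a_2=a_3&q_3\\
w_{12},w_{23},w_{31}&2&a_1=s(a_3+1),\ s^2+s+1=0&\alpha q_3
\end{array}
\]
Apart from rows four and five, these loci are complements of hyperplane arrangements, the last one over $\Q(\sqrt{-3})$. In the coordinates $(s,a_3)$, rows four and five are
\[
(\A^1\setminus\{0,1\})\Bigl\langle0,-1,s,\frac1s,\frac s{1-s},\frac1{s-1}\Bigr\rangle,\qquad
(\A^1\setminus\{0,-1\})\Bigl\langle0,-1,s,-\frac1{1+s},-\frac{1+s}s\Bigr\rangle .
\]
In the first, the number of excluded values drops by three at $s=-1$ and by one at each root of $s^2\pm s-1$. In the second it drops by two at each root of $s^2+s+1$. This gives their classes, and all eight loci are deep. By Lemma~\ref{family} with $r=1$, so is $G_5$. Its class is $q_{11}[C]$ plus the upper rows minus the lower rows, with the listed multiplicities.

\emph{The locus $G_4$.}
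Relabel so that the condition of Lemma~\ref{gale}(2) says that $15\cap36$, $25\cap46$ and $Q_7$ are collinear. Send $Q_5$ and $Q_6$ to the vertical and horizontal points at infinity, and $Q_7$ to the origin. After scaling the axes,
\[
Q_1=(1,u),\qquad Q_2=(t,v),\qquad Q_3=(r,1),\qquad Q_4=(s,t).
\]
Let $W$ be the set where $0,1,t,u,v$ are distinct and $0,1,t,r,s$ are distinct. Then $G_4$ is the complement in $W$ of the ten loci where three of the points $1,2,3,4,7$ are collinear.

A nonempty set of these conditions forces one three-point line, two such lines, a four-point line or the five-point line. This takes at least $1,2,2,3$ conditions respectively. The signed counts of the sets forcing a given outcome are $-1,1,3,-21$. By Lemma~\ref{rules}(3), it suffices to show that the corresponding closed loci are deep of dimensions $4,3,3,2$. The permutations $(12)(34)$ and $(13)(24)(56)$ act on $W$. We list one locus from each orbit, and $\mu$ denotes its signed count times the size of the orbit.

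The triples $127,347,137,247,147,237$ are collinear when, respectively,
\[
v=tu,\qquad s=tr,\qquad ur=1,\qquad vs=t^2,\qquad us=t,\qquad vr=t.
\]
In the first table, $(t,u)$ ranges over $S$ or $S'$. Each coordinate that is not determined then avoids three or four distinct values.
\[
\begin{array}{c|ccccccc}
\text{collinear}&\text{none}&127&137&147&147,237&1237&12347\\ \hline
\mu&1&-2&-2&-2&1&12&-21\\
\text{class}&[S]q_3q_4^2&[S']q_3q_4&[S']q_4^2&[S]q_4^2&[S]q_4&[S']q_4&[S']
\end{array}
\]
In the second table, the fiber coordinate is $r$ in the first row and $v$ in the second. In the other rows it is the slope of the line that is not required to contain $Q_7$. Put $m_c=(u-c)/(1-t)$, the slope from $Q_1$ to $(t,c)$. The slopes from $Q_1$ to $(0,1)$, $(0,t)$, $(1/u,t)$ and $(t/u,1)$ are
\[
u-1,\qquad u-t,\qquad m'=\frac{u(u-t)}{u-1},\qquad m''=\frac{u(u-1)}{u-t}.
\]
The inequalities defining $W$ then give the following loci.
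{\small\[
\begin{array}{l|r|l|l|l}
\text{collinear}&\mu&\text{locus}&\text{coincidences}&\text{class}\\ \hline
127,347&1&S'\langle0,1,t,1/t\rangle&t=-1&q_3^2q_4+q_3\\
137,247&1&S'\langle0,1,t,u,t^2,t^2u\rangle&t=-1\text{ twice},\ u=t^{\pm2}&q_3^2q_6+4q_3-2\alpha\\
127,134&4&S'\langle0,m_1,m_t,u-1,u-t\rangle&\Gamma_1,\Gamma_2&q_3^2q_5+\kappa\\
137,124&4&S'\langle0,m_0,m_1,m_t,u-t,m'\rangle&\Gamma_2,\Gamma_2,\Gamma_4,\Gamma_5&q_3^2q_6+2\kappa-2\gamma\\
147,123&4&S\langle0,m_0,m_1,m_t,u-1,m''\rangle&\Gamma_1,\Gamma_1,\Gamma_3,\Gamma_6&q_2q_3q_6+2\kappa\\
1234&3&S\langle0,m_0,m_1,m_t,u-1,u-t\rangle&\Gamma_1,\Gamma_2,\Gamma_3,\Gamma_4&q_2q_3q_6+2\kappa\\
123&-4&S\langle0,m_0,m_1,m_t,u-1\rangle\langle0,1,t,r\rangle&\Gamma_1,\Gamma_3&(q_2q_3q_5+\kappa)q_4
\end{array}
\]}%
Here $\kappa=q_2+q_3-\alpha$, and the last bracket in the last row chooses $s$. The fourth column lists the curves in the base along which two of the functions agree. No three functions agree anywhere. All these curves are open subsets of $\A^1$, so every locus in both tables is deep of the required dimension. Hence $G_4$ is deep, and $[G_4]$ is the sum of the fourteen classes weighted by $\mu$.

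Expanding the six expressions gives the stated polynomials.
\end{proof}

\subsection{The class and the depth of $\cX_{4,8}$}

\begin{proof}[Proof of Theorem~\ref{class48}]
By \eqref{IE} and Lemma~\ref{types}, including the $105$ stars,
\begin{align*}
[\cX_{4,8}]={}&(q^3-34q^2+435q-2260)[\cX_{4,7}]-105(q-20)[D]\\
&+210[F_4]+1260[G_4]-630[F_5]-420[G_5]+210[F_6].
\end{align*}
Now insert \eqref{X47} and Proposition~\ref{six}.
\end{proof}

\begin{proposition}\label{values4}
The space $\cX_{4,8}$ is deep, with $\cromb=26\,573\,070$ and $\cromb_\R=26\,401\,710$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{family} to the $35$ planes over $B=\cX_{4,7}\cong\cX_{3,7}$, with $r=3$ and $e=6$. The base is deep by Proposition~\ref{rank3}. Any two of the planes are distinct everywhere. Three of them are independent on $\varnothing$, on $B$ or on $B\setminus D$. The last set is affine, since $D$ is given by one equation, and it has depth at least $6$, since $\delta(D)\ge5$. This is (a).

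Let $|A|\ge3$. By Lemma~\ref{types} and Proposition~\ref{six}, there are three possibilities: $\delta(P_A)\ge6$; or $P_A\cong D$ and $|A|\ge4$; or $P_A$ is $F_i$ or $G_i$ with $i=|A|$. In each case $\delta(P_A)\ge9-|A|$, which is (b). So $\cX_{4,8}$ is deep.

By \eqref{beta}, $\beta_\C$ sends $(\alpha,\gamma)$ to $(2,2)$ and $\beta_\R$ sends it to $(0,2)$. Theorems~\ref{criterion} and~\ref{class48} give $\cromb_\R=26\,361\,390+2\cdot20160$ and $\cromb=\cromb_\R+2\cdot1680\cdot51$.
\end{proof}

\begin{remark}
Besides the Euler characteristic of \cite{Lik}, two point counts check Theorem~\ref{class48}. At $(q,\alpha,\gamma)=(5,0,1)$ the formula gives $0$, and $\PP^3(\F_5)$ contains no eight points in general position. At $(7,2,0)$ it gives $120$, the number of orderings of the eight points of a twisted cubic over $\F_7$ up to projective equivalence.
\end{remark}

\section{Positive genus for nine points in space}\label{s6}

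To see that the table in Theorem~\ref{main} is complete, we find a curve of genus one in the boundary of $\cX_{4,9}$. It comes from torsion points of elliptic curves, as do the plane configurations in \cite{BR,Ba}. We reach it by imposing one condition at a time, following \cite[Thm.~5.1]{KL}. A vanishing statement replaces the smoothness of the intermediate strata used there.

\begin{lemma}\label{artin}
If $W$ is cut out by $j$ equations in a smooth affine variety of pure dimension $d$, then $H^i_c(W(\C);\Q)=0$ for $i<d-j$.
\end{lemma}

\begin{proof}
For $j=0$ this is the Andreotti--Frankel theorem with Poincar\'e duality. Otherwise write $W=W'\cap\{f=0\}$. Both $W'$ and $W'\setminus W$ are cut out by $j-1$ equations in smooth affine varieties of dimension $d$. Now use induction and the exact sequence $H^i_c(W')\to H^i_c(W)\to H^{i+1}_c(W'\setminus W)$.
\end{proof}

\begin{proposition}\label{g49}
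We have $g(\cX_{4,9})\ge1$.
\end{proposition}

\begin{proof}
Let $I_1,\dots,I_{11}$ be the four-element subsets of $[9]$ with sum $2$ modulo $11$:
\[
1689,\ 2679,\ 3678,\ 4569,\ 4578,\ 2589,\ 3489,\ 3579,\ 1237,\ 1246,\ 1345 .
\]
Consider $4\times9$ matrices with the identity in columns $6,\dots,9$, with all entries of column $5$ equal to $1$, and with first entry $1$ in columns $1,\dots,4$. They form an affine space $\A^{12}$. Let $R_j\subset\A^{12}$ be the set where exactly the maximal minors $I_1,\dots,I_j$ vanish. Then $R_0=\cX_{4,9}$.

The union $R_j\cup R_{j+1}$ is cut out by $j$ equations in a principal open subset of $\A^{12}$, and $R_{j+1}$ is closed in it. By Lemma~\ref{artin}, the connecting map $H_c^{11-j}(R_{j+1})\to H_c^{12-j}(R_j)$ is injective. So $H^1_c(R_{11})$ embeds in $H^{12}_c(\cX_{4,9})$ as a mixed Hodge structure.

The set $R_{11}$ is not empty. Take a complex elliptic curve with origin $O$ and a point $P$ of order $11$. Embed it in $\PP^3$ by the divisor $3(O)+(2P)$. Four distinct points of the curve are coplanar exactly when their sum is $2P$. Hence $P,2P,\dots,9P$ have exactly the listed coplanarities. They can be brought into our normal form, since no $I_j$ is contained in $56789$ or has the form $i789$.

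Solving the first ten conditions in order and rescaling, the first five columns of a point of $R_{11}$ become
\[
\begin{pmatrix}a&1&a&a&1\\0&1&1&1&1\\x&0&a&1&1\\x(a-x)&x&0&a&1\end{pmatrix},\qquad a\ne0,1,\quad x\ne0 .
\]
The last condition is $(a-1)x^2-a^2x+a(a-1)=0$. Its discriminant with respect to $x$ is $a(a^3-4a^2+8a-4)$. This has four simple roots, because the cubic factor has discriminant $-176$. So $R_{11}$ is a dense open subset of an irreducible curve of geometric genus one. Thus $h^{1,0}(H^1_c(R_{11}))=1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{structure}]
By duality let $k\le n/2$. The inequality $(k-2)(n-k-2)\le4$ holds exactly for $k=2$, for $k=3$ and $n\le9$, and for $(k,n)=(4,8)$. The space $\cX_{2,n}$ is the complement of a hyperplane arrangement, of class $q_2q_3\cdots q_{n-2}$. The other spaces are deep by Propositions~\ref{rank3} and~\ref{values4}. Theorem~\ref{criterion} now gives Theorem~\ref{structure}, including genus zero, and the ranks $(n-2)!$ for $k=2$. The other ranks are given by Propositions~\ref{values3} and~\ref{values4}.

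In all remaining cases the genus is positive. For $k=3$ and $n\ge10$ this is \cite[Thm.~1.4]{KL}. By duality and \cite[Prop.~5.5]{KL}, the genus is nondecreasing in both $k$ and $n-k$. So for $k\ge4$ and $n-k\ge5$ it is at least $g(\cX_{4,9})$, which is positive by Proposition~\ref{g49}.
\end{proof}

\begin{thebibliography}{CEGM}
\bibitem[ABF+]{Lik} D.~Agostini, T.~Brysiewicz, C.~Fevola, L.~K\"uhne, B.~Sturmfels and S.~Telen, \emph{Likelihood degenerations}, with an appendix by T.~Lam, Adv. Math. 414 (2023), arXiv:2107.10518.
\bibitem[ABL]{ABL} N.~Arkani-Hamed, Y.~Bai and T.~Lam, \emph{Positive geometries and canonical forms}, JHEP 11 (2017), 039.
\bibitem[Ba]{Ba} M.~Baker, \emph{Elliptic matroids and modular curves}, arXiv:2608.05299.
\bibitem[Be]{Be} O.~Bergvall, \emph{Seven points in general linear position}, arXiv:2007.16014.
\bibitem[BH]{BH} A.~Borel and A.~Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France 89 (1961), 461--513.
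\bibitem[BR]{BR} L.~Borisov and X.~Roulleau, \emph{Modular curves $X_1(n)$ as moduli spaces of point arrangements and applications}, preprint, 2024.
\bibitem[BD]{BD} F.~Brown and C.~Dupont, \emph{Positive geometries and canonical forms via mixed Hodge theory}, arXiv:2501.03202.
\bibitem[CEGM]{CEGM} F.~Cachazo, N.~Early, A.~Guevara and S.~Mizera, \emph{Scattering equations: from projective spaces to tropical Grassmannians}, JHEP 06 (2019), 039.
\bibitem[CEZ1]{CEZ1} F.~Cachazo, N.~Early and Y.~Zhang, \emph{Color-dressed generalized biadjoint scalar amplitudes: local planarity}, arXiv:2212.11243.
\bibitem[CEZ2]{CEZ2} F.~Cachazo, N.~Early and Y.~Zhang, \emph{Generalized color orderings: CEGM integrands and decoupling identities}, arXiv:2304.07351.
\bibitem[DL]{DL} A.~Dimca and G.~Lehrer, \emph{Purity and equivariant weight polynomials}, in: Algebraic groups and Lie groups, Cambridge Univ. Press, 1997.
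\bibitem[GS]{GS} H.~Gillet and C.~Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. 478 (1996), 127--176.
\bibitem[Gl]{Gl} D.~Glynn, \emph{Rings of geometries II}, J. Combin. Theory Ser. A 49 (1988), 26--66.
\bibitem[HC]{HC} D.~Hilbert and S.~Cohn-Vossen, \emph{Geometry and the imagination}, Chelsea, 1952.
\bibitem[HPP]{HPP} B.~Hollering, D.~Pavlov and E.~Pratt, \emph{Log canonical models and positive geometries}, arXiv:2607.28368.
\bibitem[ISS]{ISS} A.~Iampolskaia, A.~Skorobogatov and E.~Sorokin, \emph{Formula for the number of $[9,3]$ MDS codes}, IEEE Trans. Inform. Theory 41 (1995), 1667--1671.
\bibitem[KL]{KL} A.~Kuhrs and A.~Lisitsyn, \emph{Positive geometry of oriented matroid strata}, arXiv:2611.32956.
\bibitem[MP]{MP} C.~McCrory and A.~Parusi\'nski, \emph{The weight filtration for real algebraic varieties}, in: Topology of stratified spaces, MSRI Publ. 58, 2011, arXiv:0807.4203.
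\bibitem[ST]{ST} B.~Sturmfels and S.~Telen, \emph{Positive geometries from cubic surfaces}, arXiv:2605.11909.
\bibitem[To]{To} B.~Totaro, \emph{Topology of singular algebraic varieties}, Proc. ICM Beijing 2002, Vol.~II, 533--541.
\bibitem[Yo]{Yo} M.~Yoshinaga, \emph{Regions of totally real arrangements of rational curves}, arXiv:2611.00861.
\end{thebibliography}

\end{document}
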